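\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Heat flow and the limit of evaporative depolarization in a unitary trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an elongated, spin-imbalanced unitary Fermi gas that steadily
loses majority atoms from the trap center. If the temperature is taken
to be uniform, fast evaporation drives the critical polarization
$\delta_c$ for superfluidity to 100\%. We drop this assumption from
the one-dimensional transport model and bound $\delta_c$ from both
sides in closed form. Energy conservation imposes a ceiling that is
independent of the evaporation rate and of the overall collision rate.
At low temperature, the sharp ceiling for evaporation that cools the
cloud is $\delta_c\simeq0.77+1.2\,(T_e^2-T_0^2)^{1/2}/T_F$, where
$T_0$ and $T_e$ are the temperatures of its center and ends. A ceiling
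linear in temperature persists for any quasiparticle scattering
amplitude, and in the presence of a superfluid core.
\end{abstract}

\maketitle

\section{Introduction}

A Fermi gas at unitarity stays superfluid only as long as its two spin
populations are not too unequal. In a harmonic trap at equilibrium,
superfluidity is lost at a total polarization $\delta_{\rm eq}\simeq
77\%$, a value on which quantum Monte Carlo (QMC)
calculations~\cite{lobo} and the MIT and ENS
experiments~\cite{mit,ens} agree. The very elongated clouds at Rice,
however, remained paired up to at least 90\%.~\cite{rice} This raises
the question of how far a gas can be held beyond its equilibrium limit
by driving it.

Parish and Huse~\cite{ph} identified evaporation as the drive.
Majority atoms escape over a lip of the trap at its axial center, and
those that flow in to replace them drag the minority atoms inwards.
Solving a steady, one-dimensional (1D) model numerically at uniform
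temperature, they found that the critical polarization $\delta_c$
depends on a single dimensionless current $Q$ and tends to 100\% as
$Q\to\infty$. They estimated that 90\% could be reached at
$T\simeq0.05\,T_F$. Liao \textit{et al.}~\cite{liao} later confirmed
that evaporation causes the anomalous profiles, and inferred a jump in
the chemical potentials at the superfluid boundary. Transport across
this boundary has been calculated,~\cite{vsl,zs} and coupled spin and
heat transport in the uniform gas has been both analyzed~\cite{kh} and
measured.~\cite{zlt} To our knowledge, though, the isothermal result
of Ref.~\onlinecite{ph} is still the only calculation of $\delta_c$ in
the presence of a current.

Here we treat the same problem with the temperature determined by
energy conservation. The friction that compresses the minority cloud
also produces heat, which has to be conducted to the lip. The same
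collisions limit the flow of spin and of heat, so a chemical potential
drop $\Phi$ comes with a change in $T^2$ of order $\Phi^2$, whatever
the collision rate. This is the reasoning behind Kohlrausch's relation
between voltage and temperature in a metal wire.~\cite{kohlrausch} Our
task is to turn it into a statement about the total polarization of a
cloud whose profile, and hence whose transport coefficients, are
changed by the current.

The main result, Eq.~\eqref{eq:main}, bounds $\delta_c$ from below in
terms of $Q$ and from above in terms of temperature. The lower bound
proves the growth with $Q$ found in Ref.~\onlinecite{ph}, without
assuming a uniform temperature. The upper bound shows that a cold
cloud cannot access this growth: if evaporation is cooling a cloud
whose ends are at $0.05\,T_F$, then $\delta_c<87\%$ at every
evaporation rate. We also find the best possible ceiling as $T\to0$,
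Eq.~\eqref{eq:sharp}. We set $\hbar=k_B=1$.

\section{Model of evaporation with heat flow}

We keep the following assumptions of Ref.~\onlinecite{ph}. The trap is
harmonic, with axial potential $V(z)=m\omega^2z^2/2$, and by symmetry
we take $z\geq0$. A steady current density $j$ of $\uparrow$ atoms
flows from the fully-polarized end of the cloud, $z>z_e$, to the lip
at $z=0$, while the $\downarrow$ atoms are at rest. The transport
equations and mechanical equilibrium are imposed on the axis, and the
radial profile follows from the local density approximation (LDA). The
equation of state is that at $T=0$.

For the last of these we use the grand-canonical form, which describes
the measured normal phase:~\cite{eos,mora}
\begin{align}\label{eq:eos}
P=C\left(a^{5/2}+\gamma\,b_+^{5/2}\right).
\end{align}
Here $a=\mu_\uparrow$, $b=\mu_\downarrow+\alpha\mu_\uparrow$,
$b_+=\max(b,0)$, $C=(2m)^{3/2}/15\pi^2$, and $\gamma=(m^*/m)^{3/2}$,
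with $m^*$ the polaron mass. With $r=b/a$ and $y=\gamma r^{3/2}$, the
densities are
\begin{align}
n_\downarrow=\tfrac52Ca^{3/2}y,\qquad
n_\uparrow=\tfrac52Ca^{3/2}(1+\alpha y).
\end{align}
Radial integration gives, up to a common factor,
\begin{align}\label{eq:N}
N_\downarrow=\frac{\gamma}{1+\alpha}\int b_+^{5/2}dz,\quad
N_\uparrow-\alpha N_\downarrow=\int a_+^{5/2}dz.
\end{align}
The total polarization is a decreasing function of the ratio
$\nu=N_\downarrow/(N_\uparrow-\alpha N_\downarrow)$:
\begin{align}\label{eq:delta}
\delta=\frac{N_\uparrow-N_\downarrow}{N_\uparrow+N_\downarrow}
=\frac{1-(1-\alpha)\nu}{1+(1+\alpha)\nu}.
\end{align}

The cloud is critical when $r(0)$ equals the value $r_c$ at which the
normal and superfluid phases coexist. We take $\alpha=0.6$ and
$\gamma=1.14$, which are the QMC parameters of Ref.~\onlinecite{ph}
rounded, and $r_c=0.63$. At equilibrium these give $\nu_{\rm
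eq}=\gamma r_c^3/(1+\alpha)^{3/2}=0.14085$ and $\delta_{\rm
eq}=0.770$. The central value of $x=n_\downarrow/n_\uparrow$ is
$x_c=0.425$, close to the QMC value of 0.44. We write $\mu_0=a(0)$ and
$\zeta=\gamma r_c^{5/2}=0.3591$. The majority Fermi temperature at the
center is then $T_F=1.2167\,\mu_0$.

Let $\phi(z)=a+V-\mu_0$ be the rise of the majority electrochemical
potential, and let $\Phi=\phi(z_e)\equiv v\mu_0$ be its constant value
in the end of the cloud. The drag law defines a resistivity $\rho$,
and mechanical equilibrium, $P'=-(n_\uparrow+n_\downarrow)V'$, fixes
the minority profile:
\begin{align}\label{eq:drag}
\phi'=\rho j,\qquad b'=-(1+\alpha)V'-\phi'/y.
\end{align}
The new ingredient is that the energy current towards the lip,
$j\phi+\kappa T'$, is conserved, where $\kappa$ is the thermal
conductivity. We write this current as $ju_0$, so that $u_0$ is the
mean energy of an escaping atom measured from $\mu_0$. Then
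\begin{align}\label{eq:heat}
\frac{dT^2}{d\phi}=\frac{2(u_0-\phi)}{\Lambda},\qquad
\Lambda\equiv\frac{\kappa\rho}{T}.
\end{align}
The current has dropped out, and collisions enter only through the
Lorenz ratio $\Lambda$. We have omitted the Seebeck and Peltier terms,
which are smaller by a factor of order $T/T_F$, as is the thermal
correction to Eq.~\eqref{eq:drag}. Equations
\eqref{eq:eos}--\eqref{eq:heat} define the model to which our bounds
apply.

We denote the temperatures at $z=0$ and $z=z_e$ by $T_0$ and $T_e$. We
call a steady state \textit{cooling} if $u_0\geq\Phi$, that is, if the
escaping atoms carry at least the Fermi energy of the ends from which
they are drawn. No heat is then deposited in the ends, and $T$
increases with $z$.

Three properties hold in any steady state. First, $P$ decreases with
$z$, and so does $r$, because
\begin{align}
ar'=-(1+\alpha-r)V'-(r+1/y)\phi'.
\end{align}
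In particular $x\leq x_c$ everywhere. Second, Eq.~\eqref{eq:eos} gives
$n_\uparrow+n_\downarrow\geq\frac52C(P/C)^{3/5}$, so that
$(P/C)^{2/5}+V$ cannot increase with $z$. Comparing $z=0$ with
$z=z_e$, we have
\begin{align}\label{eq:w}
w(v)\equiv\frac{(1+v)^{5/2}-1}{\zeta}\leq1,
\end{align}
or $v\leq v_{\max}=0.1306$.

Third, suppose that $\Lambda\leq\Lambda_m$ throughout the cloud. The
temperature takes its maximum $T_m$ at the point $\phi_m$ of
$[0,\Phi]$ closest to $u_0$. Integrating Eq.~\eqref{eq:heat} on either
side of this point, with $|u_0-\phi|\geq|\phi_m-\phi|$, yields
\begin{align}\label{eq:kohl}
\Phi\leq\sqrt{\Lambda_m}\left[\sqrt{T_m^2-T_0^2}
+\sqrt{T_m^2-T_e^2}\,\right].
\end{align}
In a cooling state $T_m=T_e$ and the second term vanishes.

\section{Spin and heat transport in a unitary normal gas}

We now need $\rho$ and $\Lambda$ as functions of polarization. The
method for solving the Landau kinetic equation exactly is due to
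Brooker and Sykes and to Jensen, Smith and Wilkins.~\cite{bs} It has
been applied to multicomponent and polarized liquids,~\cite{multi} and
to the Lorenz ratio of compensated metals.~\cite{lm} We give the steps
for the present case, since we require monotonicity properties as well
as values.

Let $p_\sigma$ be the Fermi momenta and
$k=p_\downarrow/p_\uparrow=x^{1/3}$. We write the deviation from local
equilibrium as $T^{-1}h(\xi)\hat p_z\psi_\sigma(\xi)$, where $\xi$ is
the quasiparticle energy measured from the chemical potential in units
of $T$, and $h=1/[4\cosh^2(\xi/2)]$. The particle and heat currents of
each species are
\begin{align}
j_\sigma=\frac{n_\sigma}{p_\sigma}\int\psi_\sigma h\,d\xi,\quad
q_\sigma=\frac{Tn_\sigma}{p_\sigma}\int\xi\psi_\sigma h\,d\xi.
\end{align}
For given $j_\uparrow$, $j_\downarrow=0$ and
$q=q_\uparrow+q_\downarrow$, the solution of the kinetic equation
minimizes the dissipation,~\cite{sj}
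\begin{align}\label{eq:diss}
\mathcal D=\frac{\mathcal N}{6T}\left\langle\left|
\psi_1\hat{\bf p}_1+\psi_2\hat{\bf p}_2
-\psi_3\hat{\bf p}_3-\psi_4\hat{\bf p}_4\right|^2\right\rangle,
\end{align}
and the minimum is $\rho j^2+q^2/\kappa T$. Here $\mathcal N$ is the
rate of $\uparrow\downarrow$ collisions per unit volume. The average
is over these collisions, with $1\to3$ the majority atom and $2\to4$
the minority atom.

At low $T$, angles and energies are independent in this average. The
energy distribution is symmetric under permutations of
$(\xi_1,\xi_2,-\xi_3,-\xi_4)$ and under an overall change of sign.
Thus the even part of $\psi_\sigma$, which carries atoms, decouples
from the odd part, which carries heat. We use the result of
Ref.~\onlinecite{bs} in the following form. For $-1\leq\lambda<1$, let
\begin{align}
E_\lambda[\psi]&=\langle\psi(\xi_1)^2\rangle
-\lambda\langle\psi(\xi_1)\psi(\xi_3)\rangle,\\
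\Sigma_{o,e}(\lambda)&=\sum_{l}
\frac{2l+1}{l(l+1)\,[l(l+1)-2\lambda]},
\end{align}
where $l=1,3,\dots$ in $\Sigma_o$ and $l=2,4,\dots$ in $\Sigma_e$. The
minimum of $E_\lambda$ over even $\psi$ with $\int\psi h\,d\xi=1$ is
$3/(4\Sigma_o)$. Its minimum over odd $\psi$ with $\int\xi\psi
h\,d\xi=1$ is $3/(4\pi^2\Sigma_e)$.

Consider first the angle-independent amplitude of magnitude
$U=2\pi^2\alpha/mp_\uparrow$ that underlies
Refs.~\onlinecite{bruun} and \onlinecite{ph}. The momentum transfer
${\bf K}={\bf p}_1-{\bf p}_3$ then has its length uniformly
distributed on $[0,2p_\downarrow]$, and the azimuths of ${\bf p}_1$
and ${\bf p}_2$ about ${\bf K}$ are uniform and independent. The
golden rule gives $\mathcal N=U^2m^2m^{*2}p_\downarrow T^3/12\pi^3$.
Expanding Eq.~\eqref{eq:diss} with $\langle
K^2\rangle=4p_\downarrow^2/3$, we find that $3T\mathcal D/\mathcal N$
is a sum of two forms $E_\lambda$, one for each eigenvector of a
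matrix in spin space. In the even sector this matrix is
\begin{align}
\begin{pmatrix}1-2k^2/3&2k/3\\2k/3&1/3\end{pmatrix},
\end{align}
and in the odd sector its off-diagonal elements cancel.

The even eigenvector $(1,k)$ has $\lambda=1$. It describes a common
drift of both species, which costs nothing. The other,
$(k,-1)/\sqrt{1+k^2}$, has $\lambda_s=(1-2k^2)/3$. Projecting the
currents onto it gives
\begin{align}\label{eq:rho}
\rho&=g\,\frac{2\mathcal Np_\downarrow^2}{9Tn_\uparrow^2}
=g\,\frac{m^*n_\downarrow}{\tau n_\uparrow^2},\\ \notag
g&=\frac{9}{8(1+k^2)\Sigma_o(\lambda_s)},\qquad
\frac1\tau=\frac{4\pi^3\alpha^2m^*T^2}{9p_\uparrow^2}.
\end{align}
The rate $1/\tau$ is that of Ref.~\onlinecite{bruun}, and $g$ is the
correction from the exact solution. In the odd sector the species
conduct in parallel, with $\kappa_\sigma=4\pi^2T^2(n_\sigma/p_\sigma)^2
\Sigma_e(\lambda_\sigma)/\mathcal N$, where $\lambda_\sigma$ are the
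diagonal elements above. Hence
\begin{align}\label{eq:lorenz}
\Lambda=\pi^2k^2\,
\frac{\Sigma_e(1-2k^2/3)+k^4\,\Sigma_e(1/3)}
{(1+k^2)\,\Sigma_o(\lambda_s)}.
\end{align}

Note that $g$ decreases with $k$, since
$1/g=\frac43(1-\lambda_s)\Sigma_o(\lambda_s)$ and each ratio
$(1-\lambda)/[l(l+1)-2\lambda]$ is nonincreasing in $\lambda$. On the
other hand, $\Lambda$ increases with $k$. Indeed, every term of the
numerator in Eq.~\eqref{eq:lorenz}, including the prefactor, has a
logarithmic derivative with respect to $k^2$ of at least $3/4$, while
for every term of the denominator it is at most $1/2$. The largest
$\Lambda$ is therefore at the center, where $k^2=0.5651$. The three
sums in Eq.~\eqref{eq:lorenz} are there $0.2158$, $0.1958$ and
$0.7909$, so that
\begin{align}\label{eq:Lc}
g_c=0.909,\qquad\Lambda\leq\Lambda_c=1.254.
\end{align}

The true amplitude at unitarity depends on angle, but $\Lambda$
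remains bounded. The trial function $\psi_\uparrow={\rm const}$,
$\psi_\downarrow=0$ gives $\rho\leq\mathcal N\langle
K^2\rangle/6Tn_\uparrow^2$. To bound $\kappa$, we keep only the
component along ${\bf K}$ of the vector in Eq.~\eqref{eq:diss}, which
is
\begin{align}
\frac K2\left[\frac{\psi_1+\psi_3}{p_\uparrow}
-\frac{\psi_2+\psi_4}{p_\downarrow}\right].
\end{align}
For odd $\psi_\sigma$, the four cross terms in its square cancel by
the permutation symmetry. This leaves
\begin{align}
\mathcal D\geq\frac{\mathcal N\langle K^2\rangle}{12T}
\sum_\sigma\frac{E_{-1}[\psi_\sigma]}{p_\sigma^2},
\end{align}
and so $\kappa\leq16\pi^2T^2\Sigma_e(-1)
(n_\uparrow^2+n_\downarrow^2)/\mathcal N\langle K^2\rangle$.
Collisions between equal spins spoil neither bound, because they add a
nonnegative term to $\mathcal D$ that vanishes for our trial function.
Thus, for any amplitudes,
\begin{align}\label{eq:Lgen}
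\Lambda\leq\frac{8\pi^2}{3}\Sigma_e(-1)(1+x^2)<3.70\,(1+x^2).
\end{align}

\section{Critical polarization}

We must now convert a bound on $\Phi$ into a bound on $\delta_c$. Let
$z_\downarrow$ be the equilibrium minority radius, defined by
$(1+\alpha)V(z_\downarrow)=r_c\mu_0$. It is a fraction
$\ell=[r_c/(1+\alpha)]^{1/2}$ of the equilibrium majority radius. In
terms of $s=z/z_\downarrow$ and $B=b_+/r_c\mu_0$,
Eq.~\eqref{eq:drag} reads
\begin{align}\label{eq:B}
B=\left(1-s^2-\int_0^sF\,ds\right)_+,\quad
F=\frac{z_\downarrow\phi'}{r_c\mu_0\,y}.
\end{align}
We continue $F\geq0$ as a constant beyond the edge. Integrating
$dB^{5/2}/ds$ across the minority cloud and using $a\leq\mu_0+\phi$,
we obtain
\begin{align}\label{eq:moment}
5\int sB^{3/2}ds=1-\frac{5}{2\zeta\mu_0^{5/2}}\int a^{3/2}d\phi
\geq1-w(v).
\end{align}

This constrains a first moment, whereas $N_\downarrow\propto\int
B^{5/2}ds$. The two are linked by a single-crossing argument of a
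standard kind.~\cite{kn} Let $B_*\geq0$ be a nonincreasing comparison
profile with $5\int sB_*^{3/2}ds=1-w$. Suppose that $B\geq B_*$ for
$s<s_*$ and $B\leq B_*$ for $s>s_*$. Then
\begin{align}\label{eq:cross}
\int B^{5/2}ds\geq\int B_*^{5/2}ds.
\end{align}
To prove this, write $B^{5/2}-B_*^{5/2}=(B^{3/2}-B_*^{3/2})H$. The
factor $H\geq0$ is the slope of a chord of the convex function
$X^{5/3}$. Both ends of the chord move down as $s$ grows, so $H$ and
$H/s$ are nonincreasing. Therefore
\begin{align}
B^{5/2}-B_*^{5/2}\geq\frac{H(s_*)}{s_*}\,
s\left(B^{3/2}-B_*^{3/2}\right)
\end{align}
for all $s$, and the right side has a nonnegative integral by
Eq.~\eqref{eq:moment}. (If $s_*=0$, Eq.~\eqref{eq:moment} forces
$B=B_*$.) For the majority atoms we simply use $0\leq\phi\leq\Phi$,
which places $\int a_+^{5/2}dz$ between its equilibrium value and
$(1+v)^3$ times that value.

As a first application, take $B_*=[(1-w)^{2/5}-s^2]_+$. The crossing
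condition follows from $F\geq0$ alone, and we find
\begin{align}\label{eq:general}
\nu\geq\nu_{\rm eq}\,\frac{[1-w(v)]^{6/5}}{(1+v)^3}.
\end{align}
Equations \eqref{eq:kohl} and \eqref{eq:Lgen} give
$v\leq5.1\,T_m/T_F$. Hence $\delta_c\leq\delta_{\rm eq}+O(T_m/T_F)$ in
every steady state, cooling or not, with a constant that is
independent of the current and of the scattering amplitudes.

For the rest of this section we consider cooling states with the
resistivity~\eqref{eq:rho}, for which much more can be said. Here
\begin{align}\label{eq:F}
F\propto\frac{g\,T^2}{P}\,
\frac{1+\gamma r^{5/2}}{(1+\alpha\gamma r^{3/2})^{8/3}}.
\end{align}
The last factor decreases with $r$ whenever
$\frac52r<4\alpha+\frac32\alpha\gamma r^{5/2}$, which is true for
$r\leq r_c$. Since $r$, $k$ and $P$ fall with $z$ while $T$ rises, $F$
is nondecreasing. This suggests a comparison with the profile
$(1-2\beta s-s^2)_+$ produced by a constant force. Let $J_p(\beta)$ be
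the integral of its $p$th power over $s\geq0$:
\begin{align}
J_{3/2}&=\tfrac38(1+\beta^2)^2\,{\rm arccot}\,\beta
-\tfrac18\beta(5+3\beta^2),\\
J_{5/2}&=\tfrac56(1+\beta^2)J_{3/2}-\tfrac16\beta.
\end{align}
For this profile, the left side of Eq.~\eqref{eq:moment} equals
$1-5\beta J_{3/2}$, and it falls monotonically from 1 to 0 as $\beta$
grows. We therefore define the increasing function $\beta(v)$ by
\begin{align}\label{eq:beta}
5\beta J_{3/2}(\beta)=w(v).
\end{align}
The difference $2\beta s-\int_0^sF\,ds$ is concave and vanishes at
$s=0$. The crossing condition is thus met, and $\int B^{5/2}ds\geq
J_{5/2}(\beta)$.

The monotonicity of $F$ also gives a bound in the other direction,
$B\leq(1-2\beta_0s-s^2)_+$ with $\beta_0=F(0)/2$. We express $\beta_0$
through the dimensionless current of Ref.~\onlinecite{ph},
\begin{align}
Q=\frac{mjL}{n_\uparrow(0)}\left(\frac{T_0}{T_F}\right)^2,
\end{align}
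where $L=2z_\downarrow\sqrt{1+v}/\ell$ is the length of the cloud.
Equation~\eqref{eq:rho} gives
$\phi'(0)=\frac29\pi^3\alpha^2\gamma^{4/3}g_cx_c\,QT_F/L$, so that
\begin{align}
\beta_0=\frac{0.6061\,Q}{\sqrt{1+v}}\geq0.57\,Q,
\end{align}
where we used Eq.~\eqref{eq:w}. With $I=J_{5/2}(\beta)/J_{5/2}(0)$, we
arrive at
\begin{align}\label{eq:main}
\frac{I[\beta(v)]}{(1+v)^3}\leq\frac{\nu}{\nu_{\rm eq}}
\leq I(0.57\,Q).
\end{align}
The left side decreases with $v$. By Eqs.~\eqref{eq:kohl} and
\eqref{eq:Lc}, we may therefore evaluate it at
\begin{align}\label{eq:theta}
v=\min(1.363\,\theta,v_{\max}),\quad
\theta\equiv\frac{\sqrt{T_e^2-T_0^2}}{T_F}.
\end{align}
In addition, Eq.~\eqref{eq:moment} requires $\beta_0\leq\beta$. Thus
there is no cooling steady state at all unless
\begin{align}\label{eq:Qmax}
Q\leq1.65\,\beta(v)\sqrt{1+v}.
\end{align}

\begin{table}
\caption{Upper bounds on $\delta_c$ and $Q$ in a cooling steady state,
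from the closed forms in Eqs.~\eqref{eq:beta} and
\eqref{eq:main}--\eqref{eq:Qmax}. Note that $\theta<T_e/T_F$. There is
no restriction for $\theta\geq0.096$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\beta$ & $\theta$ & bound on $\delta_c$ & bound on $Q$\\
\hline
0    & 0      & 0.770 & 0\\
0.10 & 0.0257 & 0.821 & 0.17\\
0.25 & 0.0500 & 0.869 & 0.43\\
0.41 & 0.0653 & 0.900 & 0.71\\
0.57 & 0.0745 & 0.920 & 0.99
\end{tabular}
\end{ruledtabular}
\end{table}

The right-hand inequality in Eq.~\eqref{eq:main} needs only that $T$
not decrease with $z$, so it holds in the isothermal model as well. It
gives $\delta_c>0.89$ at $Q=1$. Since $J_{5/2}\leq1/(7\beta)$, it also
gives $1-\delta_c<0.15/Q$ for all $Q$. The left-hand inequality shows
what this costs in temperature (Table~\ref{tab}). To reach
$\delta_c=90\%$ one needs $\theta>0.065$. This is impossible if the
ends are at $0.05\,T_F$. If instead the center is at $0.05\,T_F$, the
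ends must be above $0.08\,T_F$.

Finally, we determine the best possible ceiling as $\theta\to0$. In
this limit $v\to0$, and we may linearize Eqs.~\eqref{eq:N} and
\eqref{eq:B} about the equilibrium profiles $B_0=(1-s^2)_+$ and
$a/\mu_0=A=1-\ell^2s^2$. With $M(s)=\int_s^1B_0^{3/2}ds$, this gives
\begin{align}\label{eq:lin}
\delta_c-\delta_{\rm eq}&=\frac1{\mu_0}\int G\,d\phi+o(v),\\ \notag
G(s)&=\frac{32\nu_{\rm eq}/\pi}{[1+(1+\alpha)\nu_{\rm eq}]^2}
\left[\frac{A^{3/2}M(s)}{\zeta B_0^{3/2}}+M(\ell s)\right].
\end{align}
The error is uniform over steady states. For fixed $d>0$, $y$ is
bounded below on $s\leq1-d$, so the expansion is regular there. The
strip $s>1-d$ contributes only $O(vd)$, by Eq.~\eqref{eq:moment} and
the inequality
$0\leq B_0^{5/2}-B^{5/2}\leq\frac53B_0(B_0^{3/2}-B^{3/2})$. Note that
$G$ is decreasing, because $M/B_0^{3/2}$ decreases for the log-concave
function $B_0^{3/2}$.

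Let $R(s)$ be the fraction of $\int(\rho/T^2)\,ds$ accumulated up to
$s$. As $v\to0$ it tends to its equilibrium form,
\begin{align}
dR\propto\frac{g\,B_0^{3/2}\,ds}
{\left(A^{3/2}+\alpha\gamma r_c^{3/2}B_0^{3/2}\right)^{8/3}}.
\end{align}
Since $d\phi\propto T^2dR$ and $T$ increases, we have $\phi\leq\Phi
R$. Now $G$ decreases and $1/\Lambda$ increases with $s$, so
integration by parts gives
\begin{align}\label{eq:two}
\int G\,d\phi&\leq\Phi\int G\,dR,\\ \notag
T_e^2-T_0^2&\geq\int\frac{2(\Phi-\phi)}{\Lambda}\,d\phi
\geq\Phi^2\int\frac{2(1-R)}{\Lambda}\,dR.
\end{align}
Eliminating $\Phi$, we obtain
\begin{align}\label{eq:sharp}
\delta_c&\leq\delta_{\rm eq}+C_*\theta+o(\theta),\\ \notag
C_*&=\frac{T_F}{\mu_0}
\left[\int\frac{2(1-R)}{\Lambda}\,dR\right]^{-1/2}\int G\,dR,
\end{align}
with the integrals taken over the equilibrium profile. A quadrature in
$\arcsin s$ with steps of $15^\circ$ gives about $0.92$ and $0.93$ for
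them, so that $C_*\simeq1.2$.

The constant $C_*$ cannot be lowered. To see this, set $Q=cT_0/T_F$
with $c$ small, choose $0\leq u_0\leq T_0$, and integrate
Eqs.~\eqref{eq:drag} and \eqref{eq:heat} outwards from the lip. Both
$\rho/T^2$ and $\rho/\Lambda T^2$ are bounded, because $r\leq r_c$ and
$1-\ell^2\leq a/\mu_0\leq1+v_{\max}$. The solution therefore extends
to the edge, with $\ln(T/T_0)\leq O(cu_0/T_0)$ and $\Phi=O(cT_0)$.
Thus $u_0-\Phi$ is negative at $u_0=0$ and positive at $u_0=T_0$, and
there is a cooling state with $u_0=\Phi$. In this state $T$ is uniform
to relative order $c^2$, so the inequalities~\eqref{eq:two} are
equalities to the same order. Hence $(\delta_c-\delta_{\rm
eq})/\theta\to C_*$ as $c\to0$. Moreover, $\Phi$ is of order $cT_0$,
so at fixed $c$ the shift of $\delta_c$ is proportional to $T_e/T_F$.
The largest attainable shift therefore vanishes linearly with
temperature.

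\section{Superfluid core}

One might hope to evade the ceiling by keeping a core that is already
superfluid, since its boundary can support a jump in
$\mu_\uparrow-\mu_\downarrow$.~\cite{ph,liao} We now show that this
does not help in the 1D model. Let the slab $z<z_s$ be fully paired.
We allow any jump in $\mu_\uparrow-\mu_\downarrow$ at $z_s$, but we
assume that Andreev reflection keeps $\mu_\uparrow+\mu_\downarrow$
continuous, neglecting the small offset found in
Ref.~\onlinecite{ph}. The superfluid pressure depends only on this
sum, so pressure balance again sets $r=r_c$ on the normal side. We
define $\mu_0$, $T_F$ and $T_0$ there, and we measure $\phi$ from
there. Equations~\eqref{eq:w} and \eqref{eq:kohl} are unchanged, as is
the monotonicity of $F$.

Extend $B$ into the core by setting $B=1$. This only adds to the left
side of Eq.~\eqref{eq:moment}. It also preserves the crossing
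condition for both comparison profiles: $B\geq B_*$ in the core, and
outside it their difference (before taking positive parts) is
nonincreasing or concave, as before. Thus Eq.~\eqref{eq:cross} holds
for the extended profile. Also $V(z)-V(z_s)\geq V(z-z_s)$, so our
upper bound on $\int a_+^{5/2}dz$ holds for the region $z>z_s$.

Let $\nu_*\leq\nu_{\rm eq}$ be the lower bound on $\nu$ from
Eq.~\eqref{eq:general} or \eqref{eq:main}, and let $N_s$ be the number
of pairs in the core, in the units of Eq.~\eqref{eq:N}. Replacing the
fictitious extension of $B$ by the real core, we have
\begin{align}\notag
N_\downarrow-\nu_*(N_\uparrow-\alpha N_\downarrow)\geq{}&
[1-(1-\alpha)\nu_*]N_s\\ \label{eq:core}
&-\frac{\zeta}{1+\alpha}\,z_s\mu_0^{5/2}.
\end{align}
In radial LDA the total line density in any phase is proportional to
the pressure on the axis,~\cite{hz} and in these units it is $P/C$.
The pressure in the core exceeds that at $z_s$, so
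$N_s\geq\frac12(1+\zeta)z_s\mu_0^{5/2}$. The right side of
Eq.~\eqref{eq:core} is then at least $(0.64-0.23)z_s\mu_0^{5/2}>0$,
and hence $\nu\geq\nu_*$. The polarization of a cloud with a fully
paired core of any length thus obeys the same closed-form ceilings.

\section{Concluding remarks}

We have shown that, in the steady 1D model of evaporative
depolarization, the temperature sets how far $\delta_c$ can be raised.
Although fast evaporation does increase $\delta_c$, a cold cloud that
is being cooled can only carry $Q\lesssim T_e/T_F$, up to a numerical
factor. The equilibrium limit is recovered as $T_e\to0$ however the
evaporation rate is chosen.

These statements are exact consequences of the model, but some care is
needed in applying the numbers to a real cloud. At $0.05\,T_F$ the
thermoelectric terms that we omitted may amount to tens of percent,
the minority atoms are not degenerate near their edge, and the mean
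free path is not very much shorter than the cloud. Table~\ref{tab} and
$C_*$ also rely on an angle-independent amplitude, though
Eq.~\eqref{eq:general} does not. With these reservations, our ceiling
of 87\%, and the value of about 83\% suggested by
Eq.~\eqref{eq:sharp}, both fall short of the Rice result. This does
not conflict with the evidence that evaporation caused that
result.~\cite{liao} It suggests that either the polarized ends were
hotter than estimated, or an effect outside the steady 1D model was
essential. Candidates are the finite duration of the evaporation,
transport through the fully-polarized radial shell, and the
non-equilibrium shape of the superfluid boundary.

A direct test would be to measure $\delta_c$ together with the
temperature of the fully-polarized ends, which form an ideal Fermi gas
and so serve as a thermometer. Under steady cooling, the isothermal
theory lets $\delta_c$ approach 100\% with this temperature held
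fixed. We predict instead that large shifts of $\delta_c$ are always
accompanied by warm ends, with the minimum temperature given in
Table~\ref{tab}.

\end{document}
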